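\documentclass[12pt, reqno]{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}

\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\mc}{\mathcal}
\newcommand{\ms}{\mathscr}
\newcommand{\ra}{\rightarrow}
\newcommand{\tC}{\tilde{C}}
\newcommand{\pl}{\partial}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\two}{\mathbf{2}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{thm0}{Theorem}

\title[Equivalences among Abel-Prym curves]{On algebraic and rational equivalences among the Abel-Prym curves on a generic abelian 5-fold}
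\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Modulo algebraic equivalence, and with integer coefficients, the 27 Abel-Prym curves on a generic principally polarized abelian 5-fold satisfy exactly the relations of the 27 lines on a cubic surface. Modulo rational equivalence they are linearly independent. This article proves both statements and determines, for both equivalences, all $\mathbb{Q}$-linear relations among the images of Abel-Prym curves under arbitrary isogenies.
\end{abstract}

\maketitle

\thispagestyle{empty}

\section{Introduction}

For a complex principally polarized abelian variety (ppav) $X$ of dimension $g$, write $\CH_k(X)=\CH^{g-k}(X)$ for the Chow group of $k$-cycles with \emph{integer} coefficients, and $A_k(X)$ for its quotient by algebraic equivalence. A subscript $\bQ$ indicates rational coefficients. The Pontryagin product is denoted by $*$, multiplication by an integer $n$ on $X$ by $\bn$, and the class of a symmetric theta divisor in $\CH^1(X)_\bQ$ by $\theta$. By \cite{B86} there is a decomposition
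$$\CH_k(X)_\bQ=\bigoplus_s \CH_k(X)_{(s)},$$
where $\bn_*$ acts on $\CH_k(X)_{(s)}$ by $n^{2k+s}$. It descends to $A_k(X)_\bQ$. We call $Z_{(s)}$ the $(s)$-component of a cycle $Z$.

Let $\pi\colon \tC\ra C$ be a connected \'etale double cover of a smooth curve of genus 6, with involution $\iota$. The kernel of the norm map has two components, the Prym variety $P$ and a translate $P^-$, see \cite{Mu74}. An Abel-Prym map $\psi\colon \tC\ra P$ is a translate of the map $x\mapsto x-\iota x\in P^-$. We always translate by a point of order two, so that $\psi\circ\iota=-\psi$. For non-hyperelliptic $C$ the map $\psi$ is an embedding, and its image, again written $\tC$, is a symmetric Abel-Prym curve. It is unique up to translation by points of order two. Hence its classes in $A_1(P)$ and in $\CH_1(P)_\bQ$ are well defined.

The Prym map $\ms{R}_6\ra\ms{A}_5$ has degree 27 by \cite{DS81}, so a generic $P\in\ms{A}_5$ contains 27 such curves $\tC_1,\ldots,\tC_{27}$. By \cite[Thm.4.2]{Do92} they can be matched with the lines $L_1,\ldots,L_{27}$ of a smooth cubic surface $S$ so that tetragonally related triples correspond to the 45 triangles, and the monodromy group is the Weyl group $W$ of $E_6$. The permutation representation $U=\bQ^{27}$ of $W$ is a sum
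$$U=U_1\oplus U_6\oplus U_{20}$$
of irreducible representations of the indicated dimensions, cf. \cite[Lem.2.6]{AV12}. These are the eigenspaces of the adjacency matrix of the 27 lines, with eigenvalues $10$, $-5$ and $1$, respectively. In particular $U_{20}$ is the kernel of $U\ra\Pic(S)_\bQ$. The orthogonal complement of $K_S$ in $\Pic(S)$ is the root lattice $E_6$, generated by the differences $L_i-L_j$.

Fakhruddin proved that for generic $P$
\begin{equation}\label{fak}
[\tC_i]_{(2)}\neq 0 \quad\text{in } A_1(P)_\bQ,
\end{equation}
and that the Griffiths group of 1-cycles on $P$ has infinite rank (see the proof of \cite[Thm.4.5]{Fa96}, and also \cite[Cor.2.11]{AV12}). Using (\ref{fak}) and the results of \cite{A12}, Arap and Varley showed that the kernel of $U\ra A_1(P)_\bQ$ has dimension 20, \cite[Thm.2.10]{AV12}. Later, Conder, Dewey and Izadi \cite{CDI} attached to the 27 covers 27 surfaces in the theta divisor, and found a rescaled $E_6$ lattice in the span of their cohomology classes. Three questions about the curves remain. Do the 20 relations hold without denominators? Is any of them a rational equivalence? How are the curves related to those coming from the ppav's isogenous to $P$? The present article answers these questions.

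We consider isogenies $f\colon P_f\ra P$ from ppav's, up to isomorphism of the source. For generic $P$ we have $f^*\theta=m_f\theta_f$ for a positive integer $m_f$, where $\theta_f$ is the theta class of $P_f$. Call $f$ \emph{primitive} if it is not divisible by an integer $n>1$, and let $\ms{I}$ be the infinite set of primitive isogenies, which includes the identity. Every isogeny is uniquely of the form $nf$ with $n\ge1$ and $f\in\ms{I}$. Number the Abel-Prym curves $\tC_{f,i}\subset P_f$ as above, and for $q\in U$ put
$$Z_f(q)=\sum_{i=1}^{27}q_i\,f_*[\tC_{f,i}],\qquad |q|=\sum_{i=1}^{27}q_i.$$
Our main result reads as follows.

\begin{thm0}[=Theorem \ref{main}]
Let $P$ be a generic ppav of dimension $5$.
\begin{enumerate}
\item For integers $q_i$, the cycle $\sum q_i\tC_i$ is algebraically equivalent to zero if and only if $\sum q_iL_i=0$ in $\Pic(S)$. Thus the $27$ curves generate a subgroup of $A_1(P)$ isomorphic to $\Pic(S)\simeq\bZ^7$.
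\item The $27$ curves are linearly independent in $\CH_1(P)_\bQ$.
\item Let $Z=\sum_{f\in\ms{I},\,n\ge1}\bn_*Z_f(q_{f,n})$ be a finite sum, with $q_{f,n}\in U$, and put $\delta=\sum_{f,n} n^2m_f|q_{f,n}|$. Then $Z=0$ in $A_1(P)_\bQ$ if and only if $\delta=0$ and
$$\textstyle\sum_n n^4q_{f,n}\in U_1\oplus U_{20}\quad\text{for every } f.$$
Likewise, $Z=0$ in $\CH_1(P)_\bQ$ if and only if $\delta=0$ and
$$\textstyle\sum_n n^4q_{f,n}\in U_1,\qquad \sum_n n^6q_{f,n}\in U_1\oplus U_6\quad\text{for every } f.$$
\item The images under all isogenies of the differences of two Abel-Prym curves generate a subgroup of $A_1(P)$ isomorphic to $\bigoplus_{f\in\ms{I}}E_6$.
\end{enumerate}
\end{thm0}

Part (1) tensored with $\bQ$ is the theorem of Arap and Varley. Part (3) is proved with $\bQ$-coefficients only: we do not know whether the subgroup of $A_1(P)$ generated by all the isogenous curves has torsion. The subgroups in (1) and (4) have none.

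The integral relations come from deforming special subvarieties through pencils with a base point, as in an argument of Izadi given in \cite[\S3]{A12}. An analogous relation for surfaces appears in \cite[\S1]{CDI}. Rational equivalence is handled by a Leibniz rule on the representation ring of $\mathrm{Spin}(8)$, Lemma \ref{spin}. This refines the way in which relations are extracted from a pencil in \cite{CvG93} and \cite{A12}. We combine it with a relation of the type found by Polishchuk \cite{Po07} for Jacobians, and with a degeneration in the spirit of \cite{Y15}. The treatment of isogenies develops Nori's ramification argument \cite{No89}. The non-vanishing (\ref{fak}) is used as an input.

The ground field is $\bC$. A property holds for a \emph{generic} point if it holds outside a countable union of proper closed subvarieties. We choose the exceptional set in $\ms{A}_5$ to be stable under isogeny, so that $P_f$ is generic whenever $P$ is. From now on $P$ is generic.

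\section{Algebraic equivalences}

\begin{pro}[Specialization principle]\label{spec}
Let $\mc{X}\ra Y$ be an abelian scheme over a smooth connected variety, and let $\mc{Z}_1,\ldots,\mc{Z}_r\in\CH^*(\mc{X})_\bQ$. A $\bQ$-linear relation, modulo rational or algebraic equivalence, that holds among the restrictions of the $\mc{Z}_k$ to a generic fiber holds on every fiber.
\end{pro}
\begin{proof}
The locus in $Y$ where a given relation holds is a countable union of closed subvarieties, see \cite[Lem.3.2]{V14} and \cite[Lem.2.4]{LS24}. There are countably many possible relations, and a generic point avoids each of these loci that is not all of $Y$.
\end{proof}

If finitely many cycles become single-valued on a finite \'etale Galois cover of the base, we may apply the proposition to that cover. It follows that their relations on a generic fiber are invariant under monodromy, cf. \cite[Lem.2.9]{AV12}. The same holds for their $(s)$-components, since $Z_{(s)}$ is a fixed $\bQ$-linear combination of the cycles $\bn_*Z$.

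Let $\tC\ra C$ be one of the 27 covers. The general curve $C$ of genus 6 has five pencils of degree 4. The system residual to any one of them maps $C$ onto a plane sextic with four nodes. In this model the chosen pencil is cut out by the conics through the nodes, and the other four are cut out by the lines through one node, see \cite[Ch.V]{ACGH}. In particular,
\begin{equation}\label{five}
\text{the sum of the five pencils is } 2K_C.
\end{equation}

We use the following form of the tetragonal construction, see \cite[3(c)]{B82}, \cite[2.5]{Do92} and \cite[\S1]{CDI}. Fix one of the pencils $\mathfrak{g}\simeq\bP^1$. The divisors $D\in\tC^{(4)}$ with $\pi_*D\in\mathfrak{g}$ form two disjoint smooth curves $V_0$ and $V_1$. Replacing one point of $D$ by its conjugate moves $D$ from one curve to the other. The covers $V_k\ra V_k/\iota$ complete $\tC\ra C$ to a triangle. The map $D\mapsto\mc{O}(D)$ sends $V_0$ and $V_1$ to the two components of $\Nm^{-1}(\mathfrak{g})$, and it is an Abel-Prym map of $V_k$ up to translation. The construction applied to the pencil $V_k/\iota\ra\bP^1$ returns the same triangle. Thus the five pencils on the base curve $C_i$ of $\tC_i$ correspond to the five triangles $T$ containing $i$. We denote them by $\mathfrak{g}_{T,i}$.

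\begin{lem}\label{tri}
The class $\sum_{i\in T}[\tC_i]\in A_1(P)$ does not depend on the triangle $T$.
\end{lem}
\begin{proof}
The incidence graph of the 27 lines is connected. So it suffices to prove that the class of $V_0+V_1$ is the same for any two pencils $\mathfrak{g},\mathfrak{g}'$ on $C$. Choose a sextic model, with hyperplane class $H$, in which both pencils are cut out by lines through a node. Let $Q\subset\Pic^6(\tC)$ be one of the two components of $\Nm^{-1}(H)$. It is a translate of $P$.

The pencils $|H-\pi(y)|$, for $y\in\tC$, form a $\bP^1$-bundle over $\tC$ that maps to $C^{(5)}$. Pull back the finite flat morphism $\tC^{(5)}\ra C^{(5)}$ to this bundle. The result is proper and flat over $\tC$, and it parametrizes the pairs $(y,D)$ with $\pi_*(y+D)\in|H|$. Let $\mc{V}$ be the open and closed subscheme on which $\mc{O}(y+D)\in Q$. Since $\tC$ is connected, the push-forwards to $Q$ of the fibers $\mc{V}_y$ are algebraically equivalent.

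Write $H=\mathfrak{g}+x+x'$, where $x$ and $x'$ lie over the node defining $\mathfrak{g}$, and take $y$ with $\pi(y)=x$. The general divisor of $|H-x|=\mathfrak{g}+x'$ is reduced. Hence the pull-back of this pencil is generically reduced, and its components are the four curves $y'+V_k$ with $\pi(y')=x'$ and $k=0,1$. Replacing $y'$ by $\iota y'$ changes the component of $\Nm^{-1}(H)$. Therefore $\mc{V}_y$ contains exactly one of these curves for each $k$, and it pushes forward to a translate of $V_0$ plus a translate of $V_1$. The same reasoning applies to $\mathfrak{g}'$.
\end{proof}

\begin{lem}\label{pic}
The kernel of $\bigoplus_{i=1}^{27}\bZ L_i\ra\Pic(S)$ is generated by the differences of two triangles.
\end{lem}
\begin{proof}
The quotient by these differences surjects onto $\Pic(S)\simeq\bZ^7$, so it suffices to generate the quotient by seven elements. Denote the lines, as usual, by $E_i,G_i,F_{ij}$ with $1\le i,j\le 6$, and let $t$ be the common class of the triangles. From $E_i+G_j+F_{ij}=t=E_j+G_i+F_{ij}$ we see that $r=G_i-E_i$ is independent of $i$, and that $F_{ij}=t-r-E_i-E_j$. Then $F_{12}+F_{34}+F_{56}=t$ gives $E_1+\cdots+E_6=2t-3r$. Hence $E_1,\ldots,E_5,r,t$ generate the quotient.
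\end{proof}

Let $\Lambda$ be the weight lattice of $D_4$. It is generated by $x_1,\ldots,x_4$ and $\varpi$, with the single relation $2\varpi=x_1+\cdots+x_4$. Let $R=\bZ[\Lambda]^{W(D_4)}$, and write $\phi\mapsto\phi^{[n]}$ for the ring endomorphism induced by $e^\lambda\mapsto e^{n\lambda}$. Put $\chi_1=\sum_j(e^{x_j}+e^{-x_j})$. Let $\chi_2$ (resp. $\chi_3$) be the sum of the $e^{\lambda}$ over the weights $\lambda=\frac12(\pm x_1\pm x_2\pm x_3\pm x_4)$ with an even (resp. odd) number of minus signs. The following identities hold in $R$:
\begin{gather}
\chi_2-\chi_3=\prod_{j=1}^4\big(e^{x_j/2}-e^{-x_j/2}\big),\label{id1}\\
\chi_k^2-\chi_k^{[2]}=8+2\sum_{j<l}e^{\pm x_j\pm x_l}\qquad(k=1,2,3),\label{id2}\\
6\chi_2\chi_3=\chi_1^3-3\chi_1\chi_1^{[2]}+2\chi_1^{[3]}+6\chi_1.\label{id3}
\end{gather}
In (\ref{id2}) the sum runs over all 24 roots. The first two identities follow by expanding. The third says that the tensor product of the two half-spin representations is the sum of the first and third exterior powers of the vector representation.

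For $i\in T$ define the 0-cycle $E_{T,i}=\psi_{i*}\pi_i^*\mathfrak{g}_{T,i}$ on $P$, where $\pi_i$ and $\psi_i$ are the cover and the Abel-Prym map of $\tC_i$. It has degree 8.

\begin{lem}\label{spin}
Let $T$ be a triangle, numbered so that $T=\{1,2,3\}$. There are additive maps $\ev\colon R\ra\CH_0(P)$ and $\pl\colon R\ra\CH_1(P)$ with the following properties, for a suitable choice of symmetric Abel-Prym maps.
\begin{enumerate}
\item There is a homomorphism $\Lambda\ra P$, $\lambda\mapsto p_\lambda$, such that $\ev(\sum c_\lambda e^\lambda)=\sum c_\lambda[p_\lambda]$.
\item $\pl(\phi\phi')=\ev(\phi)*\pl\phi'+\ev(\phi')*\pl\phi$ and $\pl(\phi^{[n]})=\bn_*\pl\phi$.
\item $\pl\chi_k=[\tC_k]$ and $\ev(\chi_k)=E_{T,k}$ for $k=1,2,3$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $\tC=\tC_1$ and $\mathfrak{g}=\mathfrak{g}_{T,1}$, with $V_0=\tC_2$ and $V_1=\tC_3$. We write line bundles additively. For $k=0,1$ choose $D_k\in V_k$. The class $D_k-\iota D_k$ lies in $P$, so it equals $2v_k$ for some $v_k\in P$. Then $s_k=D_k-v_k$ satisfies $2s_k=\pi^*\mathfrak{g}$, and $\varepsilon=s_1-s_0$ is a point of order two in $P^-$. The maps $x\mapsto x-\iota x-\varepsilon$ on $\tC$ and $D\mapsto D-s_k$ on $V_k$ are symmetric Abel-Prym maps.

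Let $F=\bC(\bP^1)$, and let $D=y_1+\cdots+y_4\in V_0(\bar F)$ lie over the generic point of $\bP^1$. Define a homomorphism $\Lambda\ra P(\bar F)$ by
$$x_j\mapsto y_j-\iota y_j-\varepsilon,\qquad \varpi\mapsto D-s_0.$$
It is well defined because $2(D-s_0)=D-\iota D$. It sends $\varpi-\sum_{j\in I}x_j$ to $D_I-s_k$, where $D_I$ is obtained from $D$ by conjugating the $y_j$ with $j\in I$, and $k\equiv|I|$ mod 2. The Galois group of $\bar F/F$ acts on the points $y_j,\iota y_j$ by signed permutations. It preserves $V_0$, so it acts through $W(D_4)$, and our homomorphism is equivariant. Hence every $\phi\in R$ defines a Galois invariant 0-cycle on $P_{\bar F}$, that is, a 0-cycle on $P_F$. Products in $R$ go to Pontryagin products.

Let $\bar\phi$ be the closure of this 0-cycle in $\bP^1\times P$. Define $\ev$ and $\pl$ by the projective bundle formula
$$[\bar\phi]=[\bP^1]\times\ev(\phi)+[\mathrm{pt}]\times\pl\phi\quad\text{in }\CH_1(\bP^1\times P).$$
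Restriction to the fiber over a reduced divisor of $\mathfrak{g}$ gives (1). The cycles $\bar\chi_k$ are the images of $\tC,V_0,V_1$ in $\bP^1\times P$, which gives (3). The formula for $\pl(\phi^{[n]})$ is clear from the construction.

Finally, the components of $\bar\phi$ and $\bar\phi'$ are finite over $\bP^1$. So $\bar\phi\times\bar\phi'$ meets the inverse image of the diagonal of $\bP^1\times\bP^1$ properly, and every component of the intersection dominates $\bP^1$. Therefore $\overline{\phi\phi'}$ is the push-forward of this intersection under the addition map. Substituting the expressions for $[\bar\phi]$ and $[\bar\phi']$ gives the Leibniz rule in (2).
\end{proof}

\begin{lem}\label{adams}
For all $i,j$ and $n\ge 1$ we have $\bn_*([\tC_i]-[\tC_j])=n^4([\tC_i]-[\tC_j])$ in $A_1(P)$.
\end{lem}
\begin{proof}
Since the incidence graph is connected, we may assume that $i=2$ and $j=3$ in a triangle $T=\{1,2,3\}$. By (\ref{id1}), $(\chi_2-\chi_3)^{[n]}=(\chi_2-\chi_3)\mu$, where
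$$\mu=\prod_{l=1}^4\big(e^{(n-1)x_l/2}+e^{(n-3)x_l/2}+\cdots+e^{-(n-1)x_l/2}\big)\in R.$$
The 0-cycles $\ev(\chi_2-\chi_3)$ and $\ev(\mu)$ have degrees $0$ and $n^4$. Modulo algebraic equivalence a 0-cycle is determined by its degree, so the result follows from Lemma \ref{spin}(2).
\end{proof}

\section{Rational equivalences}

In this section all cycles have $\bQ$-coefficients. For 0-cycles we omit the symbol $*$ and write $1$ for the class of the origin. We need the following facts about a ppav $X$ of dimension $g$, see \cite{B83}, \cite{B86} and \cite{Ku93}.

\begin{itemize}
\item The intersection and Pontryagin products respect the grading $(s)$, and $\CH^p(X)_{(s)}=0$ unless $p-g\le s\le p$.
\item The group $\CH_1(X)_{(0)}$ injects into cohomology.
\item For $y\in X$ the class $\langle y\rangle=[y]_{(1)}$ is additive in $y$, and $[y]=\sum_{s\ge0}\langle y\rangle^s/s!$.
\item If $\gamma=\theta^{g-1}/(g-1)!$ and $Z\in\CH^p(X)_{(s)}$, then
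$$\theta\cdot(\gamma*Z)-\gamma*(\theta\cdot Z)=(2p-s-g)Z.$$
\end{itemize}

Put $c=\theta^4/12\in\CH_1(P)_{(0)}$. Since $\CH_2(P)_{(4)}=0$, the last fact gives
\begin{equation}\label{sl2}
\begin{aligned}
\theta\cdot(c*d)&=6d &&\text{for } d\in\CH_0(P)_{(2)},\\
c*(\theta\cdot Z)&=2Z&&\text{for } Z\in\CH_1(P)_{(4)}.
\end{aligned}
\end{equation}
The curve $\tC_i$ is symmetric and has twice the minimal cohomology class. So we may write
$$[\tC_i]=c+[\tC_i]_{(2)}+[\tC_i]_{(4)},\qquad \kappa_i:=\theta\cdot[\tC_i]=10+a_i+z_i,$$
with $a_i=\theta\cdot[\tC_i]_{(2)}\in\CH_0(P)_{(2)}$ and $z_i=\theta\cdot[\tC_i]_{(4)}\in\CH_0(P)_{(4)}$.

\begin{lem}\label{theta}
For every $i$ and every triangle $T$ containing $i$ we have:
\begin{enumerate}
\item $2\kappa_i=\psi_{i*}K_{\tC_i}$;
\item $\theta\cdot(E_{T,i}*[\tC_i])=E_{T,i}\,\kappa_i+8-\two_*E_{T,i}$;
\item $a_i^2=28z_i$.
\end{enumerate}
\end{lem}
\begin{proof}
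We drop the index $i$. Let $\mu\colon\tC\times\tC\ra P$ be the map $(x,y)\mapsto\psi(x)+\psi(y)$. Put $h=\psi^*\theta$, and let $h_1,h_2$ be its pull-backs from the two factors. Let $\Delta$ and $\Delta'$ be the graphs of the identity and of $\iota$. We claim that
\begin{equation}\label{poin}
\mu^*\theta-h_1-h_2=\Delta'-\Delta\quad\text{in }\CH^1(\tC\times\tC)_\bQ.
\end{equation}
Modulo algebraic equivalence this is proved in \cite[\S2]{A12}. So the difference of the two sides is a sum of pull-backs from the factors, and it is killed by the operator $(1-(\iota\times 1)^*)(1-(1\times\iota)^*)$. But both sides change sign under $\iota\times1$ and under $1\times\iota$, because $\psi\circ\iota=-\psi$ and $\theta$ is symmetric. So the operator acts on the difference as multiplication by 4, which proves the claim.

Restricting (\ref{poin}) to $\Delta$ gives $4h-2h=K_{\tC}$, which is (1). For $D=\pi^*\mathfrak{g}_{T,i}$ we get
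$$\mu^*\theta\cdot(D\times\tC)=D\times h+\Delta'_*D-\Delta_*D,$$
where $\Delta$ and $\Delta'$ also denote the embeddings of $\tC$. The map $\mu$ contracts $\Delta'$ to the origin and restricts to $2\psi$ on $\Delta$. Pushing forward gives (2).

The curves $\Delta$ and $\Delta'$ are disjoint, and both have normal bundle $-2h$. Hence
$$(\mu^*\theta)^2=2\,h\times h+2\Delta'_*h-6\Delta_*h,$$
and therefore $\theta^2\cdot([\tC]*[\tC])=2\kappa^2+20-6\,\two_*\kappa$. The $(4)$-component of the left side vanishes, because $\CH_2(P)_{(4)}=0$. That of the right side is $2a^2+40z-96z$. This proves (3).
\end{proof}

\begin{lem}\label{triangle}
For each triangle $T$ there are classes $d_T\in\CH_0(P)_{(2)}$ and $e_{T,i}\in\CH_0(P)_{(4)}$ such that $E_{T,i}=8+d_T+e_{T,i}$ for all $i\in T$. Moreover:
\begin{enumerate}
\item $\sum_{i\in T}e_{T,i}=\frac18d_T^2$;
\item $\sum_{i\in T}[\tC_i]_{(2)}=\frac14\,c*d_T$;
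\item the class $r_T=2E_{T,i}\,\kappa_i+16-2\,\two_*E_{T,i}-4\,\two_*\kappa_i$ is independent of $i\in T$;
\item $\sum_{T\ni i}E_{T,i}=4\kappa_i$ for every $i$.
\end{enumerate}
\end{lem}
\begin{proof}
We use the notation of Lemma \ref{spin} and put $\xi_j=\langle p_{x_j}\rangle$. The $(s)$-component of $E_{T,k}$ is $\sum_\lambda\langle p_\lambda\rangle^s/s!$, where $\lambda$ runs over the eight weights of $\chi_k$. It vanishes for odd $s$. For $s=2$ it equals $d_T:=\sum_j\xi_j^2$, for each of the three values of $k$. For $s=4$ we find
$$24\,e_{T,1}=2\sum_j\xi_j^4,\qquad 24\,(e_{T,2}+e_{T,3})=\sum_j\xi_j^4+6\sum_{j<l}\xi_j^2\xi_l^2.$$
Adding these gives (1).

Put $B_k=[\tC_k]_{(2)}$ and $B=c*d_T$. By Lemma \ref{spin},
\begin{align*}
\pl(\chi_2\chi_3)_{(2)}&=8B_2+8B_3+2B, & \pl(\chi_1^3)_{(2)}&=192B_1+48B,\\
\pl(\chi_1\chi_1^{[2]})_{(2)}&=136B_1+8B, & \pl(\chi_1^{[3]})_{(2)}&=81B_1.
\end{align*}
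Thus (\ref{id3}) yields $48(B_2+B_3)+12B=-48B_1+24B$, which is (2).

By (\ref{id2}) the class $\pl(\chi_k^2-\chi_k^{[2]})=2E_{T,k}*[\tC_k]-\two_*[\tC_k]$ is independent of $k$. Intersect it with $\theta$. By Lemma \ref{theta}(2) and the projection formula $\theta\cdot\two_*[\tC_k]=4\,\two_*\kappa_k$, the result is $r_T$. This proves (3). Finally, (4) follows from (\ref{five}) and Lemma \ref{theta}(1).
\end{proof}

For $q\in U$ write $Z(q)=\sum q_i[\tC_i]$. Let $M$ be the $27\times45$ incidence matrix of lines and triangles. Then $N=MM^t$ is the adjacency matrix plus $5$ times the identity. So $N$ acts on $U_1,U_6,U_{20}$ by $15,0,6$, respectively. Hence the triangles span $U_1\oplus U_{20}$, and every $q\in U_6$ satisfies $\sum_{i\in T}q_i=0$ for all $T$.

\begin{lem}\label{vanish}
The following hold in the Chow ring:
\begin{enumerate}
\item $\sum q_ia_i=0$ for $q\in U_1\oplus U_6$;
\item $Z(q)_{(2)}=0$ for $q\in U_1$;
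\item $Z(q)_{(4)}=0$ for $q\in U_1\oplus U_6$.
\end{enumerate}
\end{lem}
\begin{proof}
Intersect Lemma \ref{triangle}(2) with $\theta$ and use (\ref{sl2}). Also take the $(2)$-component of Lemma \ref{triangle}(4). This gives
\begin{equation}\label{ad}
\sum_{i\in T}a_i=\tfrac32d_T,\qquad\sum_{T\ni i}d_T=4a_i.
\end{equation}
So the vector $a=(a_i)$ satisfies $Na=6a$, which proves (1). In particular $\sum_ia_i=0$, and then $\sum_Td_T=0$ by (\ref{ad}). Summing Lemma \ref{triangle}(2) over all $T$ now gives (2).

By (\ref{sl2}) we have $Z(q)_{(4)}=\frac12\,c*\sum q_iz_i$, so for (3) we must show that $\sum q_iz_i=0$. Using in turn Lemma \ref{triangle}(4), Lemma \ref{triangle}(1), (\ref{ad}), the equation $Na=6a$ and Lemma \ref{theta}(3), we obtain
$$4\sum_iz_i=\sum_T\sum_{i\in T}e_{T,i}=\frac18\sum_Td_T^2=\frac1{18}\sum_ia_i(Na)_i=\frac13\sum_ia_i^2=\frac{28}3\sum_iz_i.$$
Hence $\sum_i z_i=0$, which settles the case $q\in U_1$. Next, parts (3) and (4) of Lemma \ref{triangle} give
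$$\sum_{T\ni i}r_T=8\kappa_i^2+80-28\,\two_*\kappa_i.$$
The $(4)$-component of the right side is $8a_i^2+160z_i-448z_i=-64z_i$. For $q\in U_6$ we conclude that $-64\sum_iq_iz_i=\sum_T\big(\sum_{i\in T}q_i\big)(r_T)_{(4)}=0$.
\end{proof}

\begin{lem}\label{nonzero}
For every $i$ we have $z_i\ne0$.
\end{lem}
\begin{proof}
For any cover in $\ms{R}_6$, let $u(x)=2x-2\iota x$ be the double of the Abel-Prym map. By Lemma \ref{theta}(1) we have $(u_*K_{\tC_i})_{(4)}=32z_i$. Suppose that $z_i=0$. The space $\ms{R}_6$ is irreducible and $\tC_i\ra C_i$ is a generic point of it. So by Proposition \ref{spec}, $(u_*K_{\tC})_{(4)}=0$ for every cover in $\ms{R}_6$. We shall degenerate this identity and reach a contradiction.

Fix smooth curves $X$ and $X'$ of genus 2 and 3, and take points $p\ne q$ on $X$ and $p'\ne q'$ on $X'$. Gluing $p$ to $p'$ and $q$ to $q'$ gives a stable curve $C_0$ of genus 6. Let $\tC_0$ be its connected \'etale double cover that is trivial over both components. It is a cycle of four curves $Y_k$, $k\in\bZ/4$, with $Y_0,Y_2\simeq X$, $Y_1,Y_3\simeq X'$ and $\iota Y_k=Y_{k+2}$. We number them so that the nodes $Y_0\cap Y_1$ and $Y_2\cap Y_3$ lie over $p$, and the other two nodes lie over $q$.

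Choose a smoothing $\tilde{\mc{C}}\ra\mc{C}\ra B$ of this cover over a smooth pointed curve $(B,0)$, with $\tilde{\mc{C}}$ regular. The involution rotates the dual graph of $\tC_0$, so it acts trivially on the toric part of $\Pic^0(\tC_0)$. Therefore the Prym varieties of the fibers form an abelian scheme $\mc{P}\subset\Pic^0(\tilde{\mc{C}}/B)$, cf. \cite{B77}. The map $u$ extends to the smooth locus of $\tilde{\mc{C}}\ra B$ by
$$u(x)=\mc{O}(2x-2\iota x+Y_k-Y_{k+2})|_{\tC_0}\qquad\text{for } x\in Y_k,$$
because this line bundle has degree zero on every component. After shrinking $B$, we may represent $\omega_{\tilde{\mc{C}}/B}$ by a divisor $\mc{K}$ that is finite over $B$ and avoids the nodes. Proposition \ref{spec} gives $(u_*\mc{K}_0)_{(4)}=0$ on $\mc{P}_0$.

Restriction of line bundles to $Y_0$ and $Y_1$ is a homomorphism $\mc{P}_0\ra JX\times JX'$. Its composition with $u$ is given on $Y_0$ and on $Y_1$, respectively, by
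$$v(x)=(2x-p-q,\;p'-q'),\qquad v'(x)=(p-q,\;2x-p'-q').$$
Since $u\circ\iota=-u$, the curves $Y_2,Y_3$ make the same contribution to the $(4)$-component as $Y_0,Y_1$. We conclude that the 0-cycle
$$\Gamma=v_*(K_X+p+q)+v'_*(K_{X'}+p'+q')$$
on $JX\times JX'$ satisfies $\Gamma_{(4)}=0$, whenever $p\ne q$ and $p'\ne q'$.

Fix canonical divisors on $X$ and $X'$ and let $(p,q,p',q')$ vary. Then $\Gamma$ becomes a correspondence from $X^2\times X'^2$ to $JX\times JX'$, namely a sum of ten graphs of morphisms. We have $\Gamma_{(4)}=\sum_n c_n\bn_*\Gamma$ for fixed rational numbers $c_n$ with $\sum_n c_nn^4=1$. Since $\bn^*$ acts on holomorphic 4-forms by $n^4$, the correspondences $\Gamma$ and $\Gamma_{(4)}$ act in the same way on these forms. By the theorem of Mumford and Roitman, a family of rationally trivial 0-cycles acts trivially on holomorphic forms, see \cite[\S10.2]{V07}. So $\Gamma^*$ kills all holomorphic 4-forms.

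Let $\omega$ and $\omega'$ be non-zero holomorphic 2-forms on $JX$ and $JX'$. Let $\eta$ and $\eta'$ be their pull-backs to $X^2$ and $X'^2$ under the Abel sum maps. They are non-zero. The pull-back of $\omega$ under $(p,q)\mapsto 2x-p-q$, with $x$ fixed, is $\eta$. Its pull-back under $(p,q)\mapsto\pm(p-q)$ is $-\eta$. The same holds for $\omega'$. Therefore each of the $2+4$ points of the canonical divisors contributes $-\eta\wedge\eta'$ to $\Gamma^*(\omega\wedge\omega')$, while each of the points $p,q,p',q'$ contributes $\eta\wedge\eta'$. Thus $\Gamma^*(\omega\wedge\omega')=-2\,\eta\wedge\eta'\ne0$, a contradiction.
\end{proof}

\begin{pro}\label{kernels}
We have $Z(q)_{(0)}=|q|\,c$. The kernels of the maps $q\mapsto Z(q)_{(s)}$ for $s=2,4$ are as follows:
$$\begin{array}{c|cc}
 & s=2 & s=4\\ \hline
\text{in }\CH_1(P)_\bQ & U_1 & U_1\oplus U_6\\
\text{in }A_1(P)_\bQ & U_1\oplus U_{20} & U
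\end{array}$$
\end{pro}
\begin{proof}
The first statement is clear. By Proposition \ref{spec} each kernel is $W$-invariant, so it is a sum of some of the spaces $U_1,U_6,U_{20}$.

The 0-cycles $z_i$ and $d_T$ have degree zero. Hence $[\tC_i]_{(4)}=\frac12c*z_i$ and $c*d_T$ are algebraically trivial. So in $A_1(P)_\bQ$ the kernel for $s=4$ is $U$, and the kernel for $s=2$ contains $U_1\oplus U_{20}$ by Lemma \ref{triangle}(2). By (\ref{fak}) the latter kernel does not contain $U_6$.

In $\CH_1(P)_\bQ$ the kernel for $s=4$ is $U_1\oplus U_6$, by Lemmas \ref{vanish}(3) and \ref{nonzero}. The kernel for $s=2$ contains $U_1$ by Lemma \ref{vanish}(2), and it does not contain $U_6$ by the previous paragraph. We have $a_i\ne0$, since $a_i^2=28z_i\ne0$. By Lemma \ref{vanish}(1) it follows that $\theta\cdot Z(q)_{(2)}=\sum q_ia_i$ is non-zero for some $q\in U_{20}$. So this kernel does not contain $U_{20}$ either.
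\end{proof}

\section{Isogenies}

Let $\bH$ be the Siegel upper half-space of degree 5, and let $G=\Sp_{10}(\bZ)$. Let $V\subset\ms{A}_5$ be a dense open set over which the Prym map is finite \'etale and all ppav's have automorphism group $\{\pm1\}$. Its inverse image $\bH^\circ\subset\bH$ is a connected Galois cover of $V$ with group $G/\{\pm1\}$. Let $\rho\colon\pi_1(\bH^\circ)\ra W$ be the monodromy of the 27 curves. Define $\mc{B}\subset\bH$ to be the union of those hypersurface components of $\bH-\bH^\circ$ whose meridians have non-trivial image under $\rho$. This is a proper closed subset of $\bH$, and it is $G$-invariant. Recall that the only normal subgroups of $W$ are $1$, $W$ and a non-abelian simple subgroup $W^+$ of index two.

\begin{lem}\label{branch}
The homomorphism $\rho$ is surjective. If $\gamma\in\mathrm{GSp}_{10}(\bQ)$ has positive multiplier and $\gamma\mc{B}=\mc{B}$, then $\gamma\in\bQ^*G$.
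\end{lem}
\begin{proof}
Since $\pi_1(V)$ surjects onto $W$, the image of $\rho$ is a normal subgroup of $W$, and the quotient of $W$ by it is a quotient of the perfect group $G$. Neither $W$ nor $W/W^+$ is perfect, so $\rho$ is surjective. As $\bH$ is simply connected, $\pi_1(\bH^\circ)$ is normally generated by meridians. Hence $\mc{B}\ne\emptyset$.

Rescale $\gamma$ to be an integral matrix with coprime entries, and let $m$ be its multiplier. We must show that $m=1$. By the symplectic elementary divisor theorem \cite[Ch.IV, \S1]{Fr83}, we may multiply $\gamma$ on both sides by elements of $G$ and assume that
$$\gamma=\mathrm{diag}(\alpha_1,\ldots,\alpha_5,m/\alpha_1,\ldots,m/\alpha_5),\qquad\alpha_1=1.$$
The stabilizer $H$ of $\mc{B}$ in $\Sp_{10}(\bR)$ is a closed subgroup. It contains $G$ and is normalized by $\gamma$. Let $t(s)$ be the transvection that adds $s$ to the entry $\tau_{11}$ of $\tau\in\bH$. Then $t(1)\in H$ and $\gamma t(s)\gamma^{-1}=t(s/m)$. If $m>1$, it follows that $t(s)\in H$ for all real $s$. Conjugating by $G$, we see that $H$ contains all real transvections along primitive integral vectors. Their infinitesimal generators span the Lie algebra $\mathfrak{sp}_{10}(\bR)\simeq\mathrm{Sym}^2\bR^{10}$. So $H=\Sp_{10}(\bR)$, which acts transitively on $\bH$. This is impossible because $\emptyset\ne\mc{B}\ne\bH$.
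\end{proof}

Write $P=P_\tau$ with $\tau\in\bH$. An isogeny from a ppav to $P$ is determined by a sublattice of $H_1(P,\bZ)$ on which the polarization is a multiple of a unimodular form. Thus the elements of $\ms{I}$ correspond to the cosets $G\gamma$ of integral symplectic similitudes with coprime entries and positive multiplier. The coset $G\gamma$ gives an isogeny $P_{\gamma\tau}\ra P_\tau$.

Let $f_1,\ldots,f_r\in\ms{I}$ be distinct, with matrices $\gamma_1,\ldots,\gamma_r$, and put $\Omega=\bigcap_k\gamma_k^{-1}\bH^\circ$. Let $\rho_k\colon\pi_1(\Omega)\ra W$ be the monodromy of the 27 curves on $P_{\gamma_k\tau}$.

\begin{lem}\label{product}
The image of $(\rho_1,\ldots,\rho_r)\colon\pi_1(\Omega)\ra W^r$ contains $(W^+)^r$.
\end{lem}
\begin{proof}
The set $\Omega$ is the complement of a proper closed analytic subset of $\gamma_k^{-1}\bH^\circ$. So $\rho_k$ is surjective by Lemma \ref{branch}. Its kernel $N_k$ determines $\gamma_k^{-1}\mc{B}$, which is the union of the hypersurface components of $\bH-\Omega$ whose meridians are not in $N_k$. If $N_k=N_l$, then $\gamma_l\gamma_k^{-1}\in\bQ^*G$ by Lemma \ref{branch}. Both matrices have coprime entries, so $G\gamma_k=G\gamma_l$ and $k=l$.

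The subgroups $N_k$ are therefore distinct, and they have the same index. Hence for $l\ne k$ the group $\rho_k(N_l)$ is a non-trivial normal subgroup of $W$, and it contains $W^+$. Form an iterated commutator of the groups $N_l$ with $l\ne k$. It lies in $\bigcap_{l\ne k}N_l$. Its image under $\rho_k$ contains $W^+$, because $W^+$ is perfect. So the image of $\pi_1(\Omega)$ in $W^r$ contains the $k$-th factor $W^+$, for every $k$.
\end{proof}

\begin{thm}\label{main}
Let $P$ be a generic ppav of dimension $5$.
\begin{enumerate}
\item The assignment $L_i\mapsto[\tC_i]$ defines an injective homomorphism $\Pic(S)\ra A_1(P)$.
\item The classes $[\tC_1],\ldots,[\tC_{27}]$ are linearly independent in $\CH_1(P)_\bQ$.
\item Let $Z=\sum_{f\in\ms{I},\,n\ge1}\bn_*Z_f(q_{f,n})$ be a finite sum, with $q_{f,n}\in U$, and put $\delta=\sum_{f,n} n^2m_f|q_{f,n}|$. Then $Z=0$ in $A_1(P)_\bQ$ if and only if $\delta=0$ and $\sum_nn^4q_{f,n}\in U_1\oplus U_{20}$ for every $f$. Likewise, $Z=0$ in $\CH_1(P)_\bQ$ if and only if $\delta=0$, $\sum_nn^4q_{f,n}\in U_1$ and $\sum_nn^6q_{f,n}\in U_1\oplus U_6$ for every $f$.
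\item The classes $(nf)_*([\tC_{f,i}]-[\tC_{f,j}])$, for all $n\ge1$, $f\in\ms{I}$ and $i,j$, generate a subgroup of $A_1(P)$ isomorphic to $\bigoplus_{f\in\ms{I}}E_6$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) The homomorphism exists by Lemmas \ref{tri} and \ref{pic}. By Proposition \ref{kernels} the kernel of $U\ra A_1(P)_\bQ$ is $(U_6\oplus U_{20})\cap(U_1\oplus U_{20})=U_{20}$. This is also the kernel of $U\ra\Pic(S)_\bQ$. Since $\Pic(S)$ is torsion-free, the homomorphism is injective.

(2) By Proposition \ref{kernels} the kernel of $U\ra\CH_1(P)_\bQ$ is contained in $(U_6\oplus U_{20})\cap U_1=0$.

(3) The isogeny $f$ has degree $m_f^5$, so $f_*\theta_f^4=m_f\theta^4$. Therefore
$$Z_{(0)}=\delta c,\qquad Z_{(s)}=\sum_fZ_f\Big(\sum_nn^{2+s}q_{f,n}\Big)_{(s)}\quad(s=2,4).$$
Fix $s\in\{2,4\}$ and one of the two equivalence relations, and let $K\subset U$ be the corresponding kernel in Proposition \ref{kernels}. Note that $U_1\subset K$. For distinct $f_1,\ldots,f_r\in\ms{I}$ let
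$$\mc{N}=\Big\{(q_1,\ldots,q_r)\in U^r\ \Big|\ \sum_kZ_{f_k}(q_k)_{(s)}=0\Big\}.$$
It suffices to prove that $\mc{N}=K^r$. Each $P_{f_k}$ is generic, and an isogeny induces isomorphisms on $\CH_\bQ$ and $A_\bQ$. So $\mc{N}$ meets each summand of $U^r$ exactly in $K$.

Let $\ell=3m_{f_1}\cdots m_{f_r}$. The quotient of $\Omega$ by the principal congruence subgroup of level $\ell$ is a smooth algebraic variety. It carries universal families of the isogenies $f_k$, and the $27r$ Abel-Prym curves become single-valued on a finite \'etale cover of it. There are countably many choices of $f_1,\ldots,f_r$. So Proposition \ref{spec} shows that, for generic $P$, every space $\mc{N}$ is invariant under the corresponding group $\pi_1(\Omega)$. By Lemma \ref{product} it is invariant under $(W^+)^r$.

Now let $(q_1,\ldots,q_r)\in\mc{N}$. Applying $w\in W^+$ in the $k$-th factor alone and subtracting, we find that $wq_k-q_k\in K$. The group $W^+$ is transitive on the 27 lines, being of index two in a transitive group on a set of odd order. Hence the average of the vectors $wq_k$ lies in $U_1\subset K$. It follows that $q_k\in K$, as required.

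(4) Part (1), applied to each $P_f$, gives a homomorphism $\bigoplus_{f\in\ms{I}}E_6\ra A_1(P)$. By Lemma \ref{adams} its image is the subgroup in question. The space $U_6$ maps isomorphically onto $E_6\otimes\bQ$, so the homomorphism is injective after tensoring with $\bQ$, by (3). Its source is torsion-free, so it is injective.
\end{proof}

\begin{cor}
Let $P$ be a generic ppav of dimension $5$.
\begin{enumerate}
\item In $\CH_1(P)_\bQ$ the components $[\tC_i]_{(0)}$, $[\tC_i]_{(2)}$ and $[\tC_i]_{(4)}$ are all non-zero. These $81$ classes span a space of dimension $47$, and $\sum_i[\tC_i]=\frac94\theta^4$.
\item No two of the classes $f_*[\tC_{f,i}]$, with $f\in\ms{I}$ and $1\le i\le27$, are proportional in $A_1(P)_\bQ$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) Every basis vector of $U$ has non-zero projection to each of $U_1$, $U_6$ and $U_{20}$. By Proposition \ref{kernels} the three components are therefore non-zero, and they span spaces of dimensions $1$, $26$ and $20$. The same proposition gives $\sum_i[\tC_i]=27c$.

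(2) For two different isogenies this follows from Theorem \ref{main}(3), since no basis vector of $U$ lies in $U_1\oplus U_{20}$. For a single isogeny it follows from Theorem \ref{main}(1), since distinct lines on $S$ have non-proportional classes.
\end{proof}

\end{document}
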